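# Wrapped Fukaya categories of affine varieties and the mirror P=W conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mirror P=W conjecture compares the weight filtration on one side of a mirror pair with the perverse Leray filtration on the other. Lee deduced it from the assumption that all boundary strata have compatible mirrors. We show that, when the symplectic side is affine, it follows from homological mirror symmetry alone, in every dimension and for a mirror with arbitrary singularities. The main ingredient is a mixed Tate motive, built from the Fukaya–Seidel categories of a flag of hyperplane sections, which computes the periodic cyclic homology of the wrapped Fukaya category. For semi-stable degenerations, we deduce that homological mirror symmetry for the central fiber forces the Doran–Thompson identities and the exchange of Hodge and Betti numbers between the compact Calabi–Yau manifolds.

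**Contents.** 1. Introduction. 2. Backgrounds. 3. Gluing along a hyperplane section. 4. The motive of the wrapped Fukaya category. 5. Mirror P=W conjecture. 6. Semi-stable degenerations. 7. Excision for periodic cyclic homology.

## 1. Introduction

For a non-compact Calabi–Yau manifold $Y$, homological mirror symmetry is an equivalence
$$\mathcal W(Y)\simeq D^b\mathrm{Coh}(Z)\tag{1.1}$$
between the wrapped Fukaya category of $Y$ (A-side) and the derived category of a variety $Z$ (B-side).

In this article $Y$ is a smooth affine variety of dimension $n$. The category $\mathcal W(Y)$ is graded by a *logarithmic volume form* $\Omega$. This means a nowhere vanishing algebraic $n$-form with at most simple poles along the boundary of one, equivalently every, simple normal crossing compactification. Zeros at infinity are allowed.

There are two main sources of examples. If $Y$ is log Calabi–Yau, then $Z$ is expected to be log Calabi–Yau. If $Y$ is the complement of an ample divisor in a projective Calabi–Yau manifold, then $Z$ is expected to be the central fiber of a degeneration. Cases of (1.1) are proved in [10, 22, 23, 31].

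### 1.1. Mirror P=W conjecture

For a quasi-projective variety $Z$, possibly singular or reducible, put
$$e_Z(l,a)=\sum_{p-q=a}\dim \mathrm{Gr}_F^p\,\mathrm{Gr}^W_{p+q}H_c^{p+q+l}(Z).$$
The following is due to Harder–Katzarkov–Przyjalkowski [24] for log Calabi–Yau $Z$, and to Doran–Thompson [6] for central fibers. We state it summed over Tate twists, as in Lee's theorem [30, Theorem 5.1].

**Conjecture 1.1** (Mirror P=W). *If $Y$ and $Z$ are mirror, and $P_\bullet$ is the perverse Leray filtration of the affinization of $Y$, then*
$$e_Z(l,a)=\dim \mathrm{Gr}^P_{n+a}H_c^{n+a+l}(Y).$$

For affine $Y$ the right side is $b_{n-l}(Y)$ if $a=0$, and zero otherwise. So the conjecture predicts that the weights of $Z$ record the cohomological degrees of $Y$.

Lee [29, 30] obtains this identity by matching the $E_1$-pages of the weight and flag spectral sequences. He assumes that each stratum on the B-side is mirror to a hybrid Landau–Ginzburg model, compatibly with all inclusions [30, Conjecture 3.6]. An equivalence (1.1) provides neither strata nor potentials.

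**Question 1.2.** *Does (1.1) by itself imply the mirror P=W conjecture?*

**Theorem 1.3** (Theorem 5.1). *Let $Y$ be a smooth affine $n$-fold with a logarithmic volume form, and let $Z$ be any quasi-projective variety satisfying (1.1). Then Conjecture 1.1 holds. In other words, $H_c^*(Z)$ is Hodge–Tate and*
$$\sum_j\dim \mathrm{Gr}^W_{j-l}H_c^j(Z)=b_{n-l}(Y)\qquad\text{for all }l.$$
*Moreover, $W_{-j}H^{BM}_j(Z)$ is spanned by algebraic cycles for all $j$.*

The condition on the poles is needed. For $Y=\mathbb C$ and $\Omega=dy$, (1.1) holds with $Z=\emptyset$.

### 1.2. Semi-stable degenerations

Doran and Thompson also predict that the monodromy weight filtration of a degeneration is mirror to a perverse filtration on the compact mirror; see [30, Conjecture 1.4]. For an ample divisor, this too follows from (1.1). No assumption is made on the Fukaya category of the compact manifold or on the derived category of a smooth fiber.

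**Theorem 1.4** (Theorem 6.1). *Let $\overline Y$ be a smooth projective $n$-fold with trivial canonical bundle and $H$ a smooth ample divisor. Let $X_c$ be the central fiber of a projective semi-stable degeneration with smooth fiber $X$. If $\mathcal W(\overline Y\setminus H)\simeq D^b\mathrm{Coh}(X_c)$, then the limiting mixed Hodge structure on $H^*(X)$ is Hodge–Tate, and for all $l\in\mathbb Z$,*
$$\sum_j\dim\mathrm{Gr}^{W_{\lim}}_{j-l}H^j(X)=b_{n+l}(\overline Y)=\sum_{q-p=l}h^{p,q}(X).$$

*Remark 1.* These theorems concern the exact setting, in which (1.1) is formulated. We prove nothing about fibrations with compact fibers of positive dimension, which are mirror to non-maximal degenerations. We also do not treat the half of the conjecture in [24] that puts the weight filtration on the A-side.

### 1.3. The motive of the wrapped Fukaya category

Both theorems rest on a statement about $\mathcal W(Y)$ that does not mention a mirror. Write $U(\mathcal C)$ for the noncommutative motive of a category $\mathcal C$.

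**Theorem 1.5** (Theorem 4.1). *Let $Y$ be a smooth affine variety with a logarithmic volume form. There is a mixed Tate motive $M(Y)$ whose weight complex is the $E_1$-page of the flag spectral sequence of $Y$. There is a morphism $M(Y)\to U(\mathcal W(Y))$ inducing an isomorphism on periodic cyclic homology.*

Let $F\subset Y$ be a general hyperplane section, and let $\mathcal W(E)$ be the Fukaya–Seidel category of the corresponding pencil. Then $\mathcal W(Y)$ is the quotient of $\mathcal W(E)$ by the image of $\mathcal W(F)$. The key point is that
$$HP(\mathcal W(F))\to HP(\mathcal W(E))\to HP(\mathcal W(Y))\tag{1.2}$$
is an exact triangle. This is not formal: the first functor is not fully faithful, and exactness fails for $Y=\mathbb C$.

We filter the obstruction to exactness, and find its associated graded in the Hochschild homology of $\mathcal W(Y\setminus F)$. Since $Y\setminus F$ again has a logarithmic volume form, the degrees of its Reeb orbits are bounded on one side. This forces the obstruction to vanish (Theorem 7.1).

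### 1.4. Earlier work

For compact Calabi–Yau manifolds, Ganatra–Perutz–Sheridan [15] derive Hodge-theoretic mirror symmetry from homological mirror symmetry. They use the Gauss–Manin connection over the Novikov field, whereas (1.1) concerns a single category over $\mathbb C$. For a direct approach to a class of cluster varieties, see [32].

The cyclic open-closed map [12] and localization [42] relate $HP(\mathcal W(Y))$ to $H^*(Y)$ as a $\mathbb Z/2$-graded space. What Theorem 1.5 adds is a morphism of motives, and this is what controls weights. Earlier links between the topology of $Y$ and the K-theory of $\mathcal W(Y)$ include Dyckerhoff's computation for surfaces [8], Lazarev's surjection from $H^n(Y)$ to $K_0$ [28], and Treumann's conjectural assembly map [40].

Several of our methods have known antecedents. The decomposition of $Y\setminus F$ appears for tori in [9]. The filtration in Section 7 is modelled on [7, 39], and the obstruction is an analogue of Waldhausen's Nil term; compare [27]. On the B-side we use the weight complexes of Gillet–Soulé [18].

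## 2. Backgrounds

In this section we fix notation and state the results we use. Homology has complex coefficients unless indicated otherwise. Categories are $\mathbb C$-linear dg or $A_\infty$ categories up to Morita equivalence, and pushouts are homotopy pushouts. The variety $Y$ may be disconnected.

### 2.1. The weight filtration

Let $\overline Z$ be a projective closure of $Z$, with boundary $Z^\infty$. The inclusion $Z^\infty\to\overline Z$ has a cubical hyperresolution $Z^\infty_\bullet\to\overline Z_\bullet$ by smooth projective varieties, built from abstract blow-up squares [21]. Put $Z_l=\overline Z_l\sqcup Z^\infty_{l-1}$.

Signed sums of pushforwards make $H_w(Z_\bullet)$ a complex of Hodge structures. Its $l$-th homology is dual to $\mathrm{Gr}^W_wH_c^{w+l}(Z)$ [18, 21]. By Hodge symmetry,
$$e_Z(l,a)=e_Z(l,-a).\tag{2.1}$$
If $Z$ is projective with simple normal crossings, we take $Z_l$ to be the disjoint union of the $(l+1)$-fold intersections of its components.

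### 2.2. The monodromy weight filtration

Let $N$ be the logarithm of the monodromy of a projective semi-stable degeneration. By the Clemens–Schmid sequence, the specialization $H^j(X_c)\to H^j(X)$ has image $\ker N$, and its kernel is pure of weight $j$. A Jordan block of $N$ of size $l+1$ in $H^j(X)$ has weights $j-l,j-l+2,\dots,j+l$. The Hodge structure $\mathrm{Gr}^{W_{\lim}}H^j(X)$ is a sum of Tate twists of graded pieces of $\ker N$. See [34, Chapter 11].

### 2.3. The perverse filtration

Let $Y=F_0\supset F_1\supset\dots\supset F_n\supset F_{n+1}=\emptyset$ be a flag of general linear sections. Its spectral sequence computes the perverse filtration [3]. Since $F_l$ is obtained from $F_{l+1}$ by attaching $(n-l)$-cells, the $E_1$-page is the single complex
$$H^0(F_n)\to H^1(F_{n-1},F_n)\to\cdots\to H^n(Y,F_1).\tag{2.2}$$
We place $H^{n-l}(F_l,F_{l+1})$ in homological degree $l$. The $l$-th homology is then $H^{n-l}(Y)$.

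### 2.4. Cyclic homology and noncommutative motives

Let $C(\mathcal A)$ be the Hochschild mixed complex of a category $\mathcal A$. We grade it homologically, so the periodicity operator $u$ has degree $-2$. The functor $C$ preserves tensor products and takes Verdier quotients to exact triangles [26].

A mixed complex has invariants $HH$, $HC$, $HC^-$ and $HP$. We call it *bounded above* if $HH_j=0$ for $j\gg0$.

Put $V=HP_0\oplus HP_1$, and let $F^kV$ be the span of the images of $HC^-_j$ for $j\ge k$. If $HH$ is finite dimensional, then $\dim V\le\dim HH$. In case of equality, $HC^-$ is free over $\mathbb C[u]$ and
$$\mathrm{Gr}_F^kV=HH_k.\tag{2.3}$$

Let $U$ be the universal localizing invariant, and put $\mathbf 1=U(\mathrm{Perf}\,\mathbb C)$. The functor $C$ factors through $U$, so the invariants above are defined for motives. By [5],
$$\mathrm{Hom}(\mathbf 1[k],U(\mathcal A))=K_k(\mathcal A),\tag{2.4}$$
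where $K$ is non-connective K-theory. For a variety $Z$, we write $U(Z)$, $HH(Z)$ and so on for the invariants of $D^b\mathrm{Coh}(Z)$. We use three facts about them.

**(B1)** $K(Z)$ is Quillen's G-theory and vanishes in negative degrees [37]. It satisfies localization, so it takes abstract blow-up squares to pushouts.

**(B2)** If $X$ is smooth and projective, then $\dim V(X)=\dim HH(X)$ [41]. The HKR isomorphism, followed by multiplication by the Todd class and Poincaré duality, identifies $HH(X)$ with $H_*(X)$. Here $HH_a$ corresponds to $\bigoplus_{p-q=a}H^{p,q}$. This identification commutes with pushforwards and external products. It takes the class of $\gamma\in K_0(X)$ to $\tau(\gamma)=\mathrm{ch}(\gamma)\mathrm{td}(X)\cap[X]$ [2, 33].

**(B3)** For any $Z$, we have $V(Z)\cong H_*^{BM}(Z)$ [36, Theorem 1.1.2].

A finite sequence of motives $0=W_{-1}\to W_0\to\dots\to W_m=M$ induces a filtration $W_\bullet$ and a spectral sequence on each invariant of $M$. We call $M$ *mixed Tate* if $W_l/W_{l-1}\simeq C_l\otimes\mathbf 1[l]$, with $C_l$ free abelian of finite rank. Since $K_0(\mathbb C)=\mathbb Z$, the connecting maps make $C_\bullet$ a complex, the *weight complex* of $M$.

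**Lemma 2.1.** *If $M$ is mixed Tate, then $\mathrm{Gr}^W_lHC^-(M)=H_l(C_\bullet\otimes\mathbb C)\otimes\mathbb C[u]$, generated in degree $l$. In particular,*
$$\dim\mathrm{Gr}^W_lV(M)=\dim\mathrm{Gr}^l_FV(M)=\dim H_l(C_\bullet\otimes\mathbb C).$$

*Proof.* We have $E^2_{l,*}=H_l(C_\bullet\otimes\mathbb C)\otimes\mathbb C[u]$. This page is generated by row zero and vanishes in positive rows. The higher differentials are $\mathbb C[u]$-linear and raise the row, so they vanish. ∎

### 2.5. Wrapped Fukaya categories

A smooth affine variety has a Weinstein structure given by the squared norm of an affine embedding. It is independent of the embedding up to Liouville deformation. We use the wrapped categories of Liouville sectors from [13, 14]. They are invariant under deformation, and all our sectors are Weinstein up to deformation.

**(A1)** If $E\cup E'$ is glued from two sectors along a hypersurface with neighborhood $F\times T^*[0,1]$, then $\mathcal W(E\cup E')=\mathcal W(E)\sqcup_{\mathcal W(F)}\mathcal W(E')$. The functors from $\mathcal W(F)$ take the product with a cotangent fiber [14, Theorem 1.28].

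**(A2)** There is a Künneth equivalence $\mathcal W(F)\otimes\mathcal W(\Sigma)\simeq\mathcal W(F\times\Sigma)$, compatible with inclusions of sectors [14, Theorem 1.5, Corollary 1.18].

**(A3)** The category of the sector of a Lefschetz fibration is generated by a basis of thimbles [14, Corollary 1.17]. A positive isotopy whose boundary at infinity leaves every compact subset of the interior of $\partial_\infty E$ is cofinal, so it computes wrapped Floer cohomology [13, Lemma 3.29].

**(A4)** For a Weinstein manifold $Y$ of real dimension $2n$, we have $HH_j(\mathcal W(Y))\cong SH^{n-j}(Y)$ [4, 11].

**Lemma 2.2.** *If $Y$ is affine and graded by a logarithmic volume form, then $HH_j(\mathcal W(Y))=0$ for $j>n$.*

*Proof.* Choose a simple normal crossing compactification whose boundary $\bigcup D_i$ supports an ample divisor. Let $a_i\le1$ be the pole order of $\Omega$ along $D_i$.

By [16, Theorem 1.1], a spectral sequence converges to $SH^*(Y)$ whose first page is spanned by classes $\alpha t^{\mathbf v}$. Here all $v_i\ge0$, and $\alpha$ is a cohomology class on $Y$ or on a torus bundle over a stratum. The degree of $\alpha t^{\mathbf v}$ is
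$$\deg\alpha+2\sum_i(1-a_i)v_i\ge0.$$
Hence $SH^{<0}(Y)=0$, and we apply (A4). ∎

## 3. Gluing along a hyperplane section

### 3.1. Two gluings

Let $n\ge1$ and fix a closed embedding $Y\subset\mathbb C^m$. Let $f=\ell-c$, where $\ell$ is a general linear form and $c$ is a general constant with large real part. Then $f:Y\to\mathbb C$ has nondegenerate critical points. Its critical values have distinct imaginary parts and real parts less than $-3$.

Put $F=f^{-1}(0)$. We regard
$$\Sigma_0=\{\mathrm{Re}\,w\ge-1\},\qquad \Sigma_1=\Sigma_0\setminus\{0\}$$
as Liouville sectors, both graded by $dw$.

**Proposition 3.1.**

1. *The forms $\Omega$ on $Y\setminus F$ and $\Omega/df$ on $F$ are logarithmic volume forms.*
2. *Let $E\to\{\mathrm{Re}\,w\le-1\}$ be the sector of the Lefschetz fibration defined by $f$. Up to deformation of graded Liouville manifolds,*
$$Y=E\cup(F\times\Sigma_0),\qquad Y\setminus F=E\cup(F\times\Sigma_1).$$

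The statement for $Y$ is well known [19, 38]. We give an argument that treats both spaces together.

*Proof.* (1) Take a log resolution, with boundary $D$, of the closure of $Y$ in $\mathbb P^m$. On it $f=s_1/s_0$, where $s_0$ vanishes only on $D$ and $s_1$ is a general member of a base point free system. By Bertini, $D+\{s_1=0\}$ has simple normal crossings. Both $\Omega$ and $\Omega/f=s_0\Omega/s_1$ have at most simple poles along this divisor. The residue of the latter is $\Omega/df$.

(2) Put $\varphi=|y|^2$.

*Step 1: behavior at infinity.* The conormal variety of $Y$ has dimension $m$. Its closure in $\mathbb P^m\times(\mathbb C^m)^*$ therefore adds a set of dimension less than $m$. So the general form $\ell$ is not a limit of conormal vectors at points tending to infinity. This gives $|df|\ge\delta>0$ outside a compact set.

Along a semialgebraic curve tending to infinity, position and velocity become parallel. By curve selection, the component of $y$ normal to $Y$ is $o(|y|)$. The component of $y$ in $T_yY$ orthogonal to $\ker df$ thus has length at most $(|f(y)|+o(|y|))/\delta$. Consequently $f$ is proper on the set $\Gamma$ where the fibers are singular or not transverse to the level sets of $\varphi$.

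*Step 2: exhausting functions.* Put
$$S_0=\mathbb C,\quad\psi_0=2+|w|^2,\qquad S_1=\mathbb C^*,\quad\psi_1=|w|^2+|w|^{-2}.$$
Let $Y_i=f^{-1}(S_i)$, and write $\psi$ for $\psi_i$ or $\psi_i\circ f$. For $\kappa\ge1$, the function $\varphi+\psi^\kappa$ is exhausting and strictly plurisubharmonic on $Y_i$. For $\kappa=1$ it defines the standard Liouville structure.

Every critical point satisfies $d\varphi+K\,d\psi=0$ for some $K\ge1$. The points satisfying such an equation form a semialgebraic subset of $\Gamma$. We claim that it is relatively compact in $Y_i$.

Otherwise it contains a curve, parametrized by Laurent series in $s\to0^+$, that leaves every compact set. Since $f$ is proper on $\Gamma$, we have $\psi\to\infty$ along the curve. Then $d\psi/ds\to-\infty$, while $d\varphi/ds$ is negative or bounded. This contradicts the equation.

So the critical points for all $\kappa$ lie in one compact set, and all these Liouville structures are deformation equivalent. Choose $\rho$ large and a closed disc $\Delta$ containing both sets $\{\psi_i\le\rho\}$. Then choose $R$ so large that $\varphi<R$ on $\Gamma\cap f^{-1}(\Delta)$. Put
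$$D_\Delta=\{\varphi\le R\}\cap f^{-1}(\Delta),\qquad D_i=\{\varphi\le R,\ \psi_i\le\rho\}.$$
All the critical points lie in the interior of $D_i$.

*Step 3: only the fibers matter.* Call a $1$-form $\lambda$ on $D_\Delta$ *admissible* if

- it equals $-d^c\varphi$ near the critical points of $f$;
- elsewhere it restricts to a Liouville form on each fiber, with vector field pointing outward at the boundary.

We claim that, for $\lambda$ in a compact family of admissible forms and $\kappa\gg0$, the form $\lambda-d^c\psi^\kappa$ makes $D_i$ a Liouville domain with corners.

Near the critical points of $f$, its differential is Kähler. Elsewhere, split the tangent space into $\ker df$ and its $d\lambda$-orthogonal complement. The area form $-dd^c\psi^\kappa$ on the base has density
$$m_\kappa=\kappa\psi^{\kappa-1}\big(\nabla^2\psi+(\kappa-1)|\nabla\psi|^2/\psi\big),$$
where the Laplacian $\nabla^2\psi$ is positive. This density tends uniformly to infinity, so the total form is symplectic.

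The vertical part of its Liouville field is the Liouville field of the fiber. The horizontal part is the lift of
$$\frac{\kappa\psi^{\kappa-1}\nabla\psi+O(1)}{m_\kappa+O(1)}.$$
This is $O(\kappa^{-1/2})$ uniformly, so the field points outward along $\varphi=R$. Along $\psi=\rho$ the first term of the numerator dominates, so it points outward there too. This proves the claim.

For $\lambda=-d^c\varphi$, every backward trajectory in $Y_i$ enters $D_i$, by Step 2. Hence the completion of $D_i$ is $Y_i$. By the claim, this remains true up to deformation when $\lambda$ varies through admissible forms.

*Step 4: product form.* We make one such deformation over $\Delta$ and use it for both values of $i$.

Gray's theorem trivializes the family of contact boundaries of the fibers over $\Delta$. After attaching collars to the fibers, the fiberwise forms are constant near the boundary. There are no critical values over $\{\mathrm{Re}\,w\ge-3\}$. Pulling back by a contraction supported there makes the family constant over $\{\mathrm{Re}\,w\ge-2\}$. The horizontal component of $\lambda$ does not affect admissibility, so we cut it off on both regions.

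The fibration is now a product near the horizontal boundary and over $\{\mathrm{Re}\,w\ge-2\}$. For such a fibration, a large multiple of any Liouville form on the base may replace $-d^c\psi^\kappa$. The deformation class is unchanged, since these forms make up a convex set.

We give the disc and the annulus the same outer circle. We choose base forms that agree on $\{\mathrm{Re}\,w\le-1\}$ and are of cotangent type near the line $\mathrm{Re}\,w=-1$. Completing and cutting along this line gives the two decompositions.

Finally, $F\times\Sigma_0$ retracts onto $F$, so its grading is homotopic to $(\Omega/df)\wedge dw$. The grading of $Y\setminus F$ is the restriction of that of $Y$. ∎

We have $\mathcal W(\Sigma_0)=0$. The category $\mathcal W(\Sigma_1)$ is generated by the positive real axis. Its endomorphism algebra is $\mathbb C[x]$, where $x$ is the chord going once around the puncture. Because $dw$ has neither a zero nor a pole there, $x$ has cohomological degree $2$. The arc parallel to $\partial\Sigma_1$ is, up to shift, $s=\mathrm{cone}(x)$. So (A1) and (A2) give the following.

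**Corollary 3.2.** *Let $\mathcal T=\mathrm{Perf}\,\mathbb C[x]$, with $x$ of cohomological degree $2$. Then*
$$\mathcal W(Y)=\mathcal W(E)\sqcup_{\mathcal W(F)}0,\qquad \mathcal W(Y\setminus F)=\mathcal W(E)\sqcup_{\mathcal W(F)}\big(\mathcal W(F)\otimes\mathcal T\big),$$
*where the last functor is $L\mapsto L\otimes s$.*

### 3.2. Thimbles

Let $T_1,\dots,T_r\subset E$ be the thimbles over the horizontal rays going left from the critical values. Their classes form a basis of $H_n^{BM}(E;\mathbb Z)=H^n(Y,F;\mathbb Z)$. The dual group is $H_n(E,\partial E;\mathbb Z)=H_n(Y,F;\mathbb Z)$, which contains $H_n(Y;\mathbb Z)$.

**Lemma 3.3.**

1. *The $T_i$ form a full exceptional collection. There is an isomorphism $K_0(\mathcal W(E))\cong H^n(Y,F;\mathbb Z)$ taking every graded Lagrangian to its fundamental class.*
2. *The inverse of the Euler form $\chi$ is a form on $H_n(Y,F)$. Up to sign, it restricts to the intersection form on $H_n(Y)$.*

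*Proof.* (1) Turn the end of the $i$-th ray counterclockwise toward the boundary of the half-plane. By (A3), the resulting thimbles $T_i^+$ compute $\mathrm{Hom}(T_i,L)$ once their ends have passed those of $L$. The thimble $T_i^+$ meets $T_i$ only at the critical point, and it misses the thimbles lying above $T_i$. So the collection is exceptional, and it is full by (A3).

Let $T_i^\partial$ be the compact thimble obtained by letting this path end on the boundary of the half-plane. Then
$$\chi(T_i,L)=\pm\,T_i^\partial\cdot[L],$$
with a sign depending only on $n$. The matrix $\chi(T_i,T_j)$ is unitriangular, so these numbers determine the class of $L$ in $K_0$. Hence $[L]=\sum c_j[T_j]$ in homology implies the same relation in $K_0$.

(2) Let $\sigma:H_n^{BM}(E)\to H_n(E,\partial E)$ be the isomorphism $T_i\mapsto T_i^\partial$. The inverse form is $(z,z')\mapsto\pm z'\cdot\sigma^{-1}(z)$.

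Attaching $\partial z\times[-1,\infty)\subset F\times\Sigma_0$ to a relative cycle $z$ gives a class $\bar z\in H_n^{BM}(Y)$. For $z=T_i^\partial$, this is a thimble properly isotopic in $Y$ to $T_i$. So $\bar z$ is the image of $\sigma^{-1}(z)$ for every $z$. For $z,z'\in H_n(Y)$ we obtain
$$z'\cdot\sigma^{-1}(z)=z'\cdot\bar z=z'\cdot z.\qquad∎$$

## 4. The motive of the wrapped Fukaya category

**Theorem 4.1.** *Let $Y$ be a smooth affine variety with a logarithmic volume form. There is a mixed Tate motive $M(Y)$ with weight complex (2.2), and a morphism $\mu:M(Y)\to U(\mathcal W(Y))$ inducing an isomorphism on $HP$.*

*Proof.* We use induction on $n$. For $n=0$, take $M(Y)=U(\mathcal W(Y))$.

Let $n\ge1$. By Proposition 3.1(1), the theorem holds for $F$. Define
$$M(Y)=\mathrm{cone}\big(M(F)\to U(\mathcal W(F))\to U(\mathcal W(E))\big),$$
and define $W_lM(Y)$ by replacing $M(F)$ with $W_{l-1}M(F)$. The first pushout of Corollary 3.2 provides $\mu$.

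By Lemma 3.3, $W_0M(Y)=U(\mathcal W(E))=H^n(Y,F;\mathbb Z)\otimes\mathbf 1$. The quotient $M(Y)/W_0$ is $M(F)[1]$, so $M(Y)$ is mixed Tate.

The new differential of the weight complex sends a thimble $T'\subset F$ to $T'\times(\text{vertical line})$. On fundamental classes this is, up to sign, the composite
$$H^{n-1}(F,F_2)\to H^{n-1}(F)\to H^n(Y,F).$$
So the weight complex is (2.2).

By Lemma 2.2 and Proposition 3.1(1), the Hochschild complexes of $\mathcal W(F)$ and $\mathcal W(Y\setminus F)$ are bounded above. The Hochschild homology of $\mathcal W(E)$ lies in degree zero. Corollary 3.2 and Theorem 7.1 now show that (1.2) is an exact triangle. By the five lemma, $\mu$ is an isomorphism on $HP$. ∎

Section 6 needs one more invariant. A mixed complex that is bounded above can be truncated so that its terms vanish in high degrees. Its periodic complex is then $C[u^{\pm1}]$, with no completion. Hence $HP$ satisfies the Künneth formula for such complexes.

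Let $\mathcal A$ be a smooth category with $C(\mathcal A)$ bounded above. The Chern character of its diagonal bimodule is then a tensor in $V(\mathcal A)\otimes V(\mathcal A^{op})$. We write $r(\mathcal A)$ for the rank of this tensor.

**Proposition 4.2.** *For $n\geq 1$, the number $r(\mathcal W(Y))$ is the rank of the intersection form on $H_n(Y)$.*

*Proof.* Since $\mathcal W(E)\to\mathcal W(Y)$ is a localization, it takes the diagonal bimodule to the diagonal bimodule. The class of the diagonal of $\mathcal W(E)$ is the inverse Euler form in $K_0\otimes K_0$.

By Theorem 4.1 and Lemma 2.1, the map $K_0(\mathcal W(E))\otimes\mathbb C\to V(\mathcal W(Y))$ factors as
$$H^n(Y,F)\twoheadrightarrow H^n(Y)\hookrightarrow V(\mathcal W(Y)).$$
The same holds for the opposite categories, since $V(\mathcal A^{op})\cong V(\mathcal A)$ naturally. So $r(\mathcal W(Y))$ is the rank of the inverse Euler form on $H^n(Y)^*=H_n(Y)$. Now apply Lemma 3.3(2). ∎

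## 5. Mirror P=W conjecture

**Theorem 5.1.** *Let $Y$ be a smooth affine $n$-fold with a logarithmic volume form. Suppose that $\mathcal W(Y)\simeq D^b\mathrm{Coh}(Z)$ for a quasi-projective variety $Z$. Then*

1. *$e_Z(l,0)=b_{n-l}(Y)$, and $e_Z(l,a)=0$ for $a\ne0$;*
2. *$W_{-j}H_j^{BM}(Z)$ is spanned by algebraic cycles for all $j$.*

Write $M=M(Y)$ and $e=e_Z$. The equivalence turns $\mu$ into a morphism $M\to U(Z)$. With the notation of Section 2.1, define
$$G=\mathrm{cone}\big(\mathrm{hocolim}\,U(Z^\infty_\bullet)\to\mathrm{hocolim}\,U(\overline Z_\bullet)\big),$$
where the diagrams are formed with pushforward functors. The filtration by skeleta has $W_lG/W_{l-1}G=U(Z_l)[l]$. Restriction to $Z$ gives a morphism $G\to U(Z)$.

**Lemma 5.2.** *The morphism $\mu$ lifts to $g:M\to G$, and $g|_{W_lM}$ factors through $W_lG$ for all $l$.*

*Proof.* By (B1) and (2.4), the morphism $G\to U(Z)$ induces an isomorphism on $\mathrm{Hom}(\mathbf 1[k],-)$ for all $k$. Since $M$ is a finite extension of shifts of $\mathbf 1$, it induces one on $\mathrm{Hom}(M,-)$. This gives $g$.

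For $i\le l<j$ we have
$$\mathrm{Hom}(\mathbf 1[i],U(Z_j)[j])=K_{i-j}(Z_j)=0.$$
Hence $\mathrm{Hom}(W_lM,G/W_lG)=0$. ∎

**Lemma 5.3.** *The maps $V(M)\to V(G)\to V(Z)$ are isomorphisms. The weight spectral sequence of $HH(G)$ degenerates at $E^2$, the module $HC^-(G)$ is free, and*
$$\dim\mathrm{Gr}^W_lV(G)=\sum_ae(l,a),\qquad \dim\mathrm{Gr}_F^kV(G)=\sum_{l+a=k}e(l,a).\tag{5.1}$$

*Proof.* By (B2) and Section 2.1, the $l$-th homology of $HH_a(Z_\bullet)$ has dimension $e(l,a)$. The complex $V(Z_\bullet)$ is filtered by $F$, with associated graded $HH(Z_\bullet)$. The weight spectral sequences therefore give
$$\dim\mathrm{Gr}^W_lV(G)\le\dim H_l(V(Z_\bullet))\le\sum_ae(l,a),$$
$$\dim HH_k(G)\le\sum_{l+a=k}e(l,a).$$
We also have $\dim V(G)\le\dim HH(G)$.

On the other hand, $V(M)\to V(Z)$ is an isomorphism by Theorem 4.1, so $V(G)\to V(Z)$ is surjective. By (B3),
$$\dim V(G)\ge\dim V(Z)=\sum_{l,a}e(l,a).$$
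All the inequalities are thus equalities. The lemma follows, using (2.3). ∎

*Proof of Theorem 5.1.* (1) Put
$$t_W=\sum_l l\dim\mathrm{Gr}^W_lV,\qquad t_F=\sum_k k\dim\mathrm{Gr}_F^kV.$$
The bijection $g:V(M)\to V(G)$ preserves the increasing filtration $W$ by Lemma 5.2. It preserves the decreasing filtration $F$ by functoriality. Hence
$$t_W(G)\le t_W(M),\qquad t_F(M)\le t_F(G).$$
In each case, equality holds only if $g$ identifies the filtrations.

By Lemma 2.1, $t_W(M)=t_F(M)$. By (5.1) and (2.1),
$$t_F(G)-t_W(G)=\sum_{l,a}a\,e(l,a)=0.$$
So both inequalities are equalities, and $g$ identifies both filtrations. The weight complex of $M$ has homology $H^{n-l}(Y)$. Therefore
$$\sum_ae(l,a)=b_{n-l}(Y),\qquad \sum_{l+a=k}e(l,a)=b_{n-k}(Y).$$

It follows that $\sum(l+a)^2e(l,a)=\sum l^2e(l,a)$. The cross term vanishes by (2.1), so $\sum a^2e(l,a)=0$. Thus $e(l,a)=0$ for $a\ne0$, and $e(l,0)=b_{n-l}(Y)$.

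(2) The modules $HC^-(M)$ and $HC^-(G)$ are free, and $g$ identifies $F$. So $g$ is an isomorphism on $HC^-$, and hence on $HH$. By Lemma 5.3 and Section 2.1,
$$W_0HH(G)=\mathrm{coker}\big(H_*(Z_1)\to H_*(Z_0)\big)=\bigoplus_jW_{-j}H_j^{BM}(Z).\tag{5.2}$$
Comparing dimensions, $g$ maps $W_0HH(M)$ onto this space. By Lemma 5.2, this map comes from a morphism $\mathbf 1^{\oplus r}\to U(Z_0)$, that is, from classes $\gamma_1,\dots,\gamma_r\in K_0(Z_0)$. The images of the algebraic classes $\tau(\gamma_i)$ therefore span (5.2). ∎

*Remark 2.* For smooth $Z$, Poincaré duality turns the theorem into
$$\sum_j\dim\mathrm{Gr}^W_{j+l}H^j(Z)=b_{n-l}(Y).$$
The theorem also obstructs the existence of exact mirrors. For example, the complement of a smooth cubic in $\mathbb P^2$ is not Hodge–Tate. It is therefore not the B-side mirror of any affine variety with a logarithmic volume form.

## 6. Semi-stable degenerations

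Let $\overline Y$ be a smooth projective $n$-fold with a holomorphic volume form, and let $H$ be a smooth ample divisor. The volume form is logarithmic on $Y=\overline Y\setminus H$. Let $X_c$ and $X$ be the central and smooth fibers of a projective semi-stable degeneration.

**Theorem 6.1.** *Suppose that $\mathcal W(Y)\simeq D^b\mathrm{Coh}(X_c)$. Then*

1. *the limiting mixed Hodge structure on $H^*(X)$ is Hodge–Tate;*
2. *$N$ on $H^*(X)$ and the cup product with $H$ on $H^*(\overline Y)$ have the same Jordan type;*
3. *for every $l\in\mathbb Z$,*
$$\sum_j\dim\mathrm{Gr}^{W_{\lim}}_{j-l}H^j(X)=b_{n+l}(\overline Y)=\sum_{q-p=l}h^{p,q}(X).$$

Theorem 5.1 will count the Jordan blocks of size at least two. It does not separate the blocks of size one from the kernel of specialization. For that we use the diagonal.

**Lemma 6.2.** *Under the hypothesis of Theorem 6.1, $r(D^b\mathrm{Coh}(X_c))$ is the number of Jordan blocks of $N$ of size one.*

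*Proof.* Put $Z=X_c$, and let $\nu:Z_0\to Z$ be the normalization. Grothendieck duality and the external product identify
$$D^b\mathrm{Coh}(Z)\otimes D^b\mathrm{Coh}(Z)^{op}\simeq D^b\mathrm{Coh}(Z\times Z).$$
The diagonal bimodule corresponds to $\Delta_*\omega_Z$, where $\Delta$ is the diagonal embedding [35, Appendix B].

Every irreducible subvariety of $Z$ lies in a component, so $[\omega_Z]=\nu_*\gamma$ for some $\gamma\in K_0(Z_0)$. Our tensor is therefore the image of
$$\mathrm{ch}(\Delta_*\gamma)\in\big(HC^-(Z_0)\otimes_{\mathbb C[u]}HC^-(Z_0)\big)_0 .$$

We first show that its rank can be computed in Hochschild homology. The image of $HC^-(Z_0)$ in $HC^-(G)$ lies in $HC^-(G)\cap W_0HP(G)$. By the proof of Theorem 5.1 and Lemma 2.1, this module is $H^n(Y)\otimes\mathbb C[u]$. It is a direct summand generated in degree zero. The tensor has degree zero, so it lies in $H^n(Y)\otimes H^n(Y)$. The space $H^n(Y)$ injects into both $V(G)$ and $HH(G)$, so the rank is the same in both.

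By (B2) and (5.2), the tensor in Hochschild homology is
$$(\nu\times\nu)_*\Delta_*\tau(\gamma)=\Delta_*\tau(\omega_Z)\in H_*(Z)\otimes H_*(Z),$$
where $\tau$ is the Riemann–Roch transformation of [1]. Since $Z$ is a local complete intersection and $\omega_Z$ is a line bundle, $\tau(\omega_Z)=\theta\cap[Z]$ for a unit $\theta\in H^*(Z)$. So we need the rank of the form
$$(\alpha,\beta)\mapsto\langle\alpha\beta,[Z]\rangle\quad\text{on }H^*(Z).$$

The class $[X]$ specializes to $[Z]$. This form is therefore the pullback of the Poincaré pairing under the surjection $H^*(Z)\to\ker N$. The orthogonal complement of $\ker N$ is $\mathrm{im}\,N$. So the rank is $\dim\ker N/(\ker N\cap\mathrm{im}\,N)$, the number of blocks of size one. ∎

*Proof of Theorem 6.1.* (1) By Theorem 5.1, $H^*(X_c)$ is Hodge–Tate, and so is its quotient $\ker N$. The claim follows from Section 2.2.

(2) Let $k_l$ be the number of blocks of $N$ of size $l+1$. Let $p_l=\dim H^{n-l}_{\mathrm{prim}}(\overline Y)$, which is the corresponding number for $H$.

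Suppose $l\ge1$. The Gysin sequence and the Lefschetz theorems give $b_{n-l}(Y)=p_l$. By Section 2.2 and Theorem 5.1,
$$k_l=\sum_j\dim\mathrm{Gr}^W_{j-l}H^j(X_c)=b_{n-l}(Y)=p_l.$$

Now let $l=0$. The image of $H_c^n(Y)\to H^n(\overline Y)$ is $H^n_{\mathrm{prim}}(\overline Y)$. The kernel of $H^n(\overline Y)\to H^n(Y)$ is its complement $H\cup H^{n-2}(\overline Y)$. So the intersection form on $H_n(Y)$ has rank $p_0$. Proposition 4.2 and Lemma 6.2 give $p_0=k_0$.

(3) The first two numbers are $\sum_{i\ge0}k_{|l|+2i}$ and $\sum_{i\ge0}p_{|l|+2i}$, so they agree. By (1),
$$h^{p,q}(X)=\dim\mathrm{Gr}_F^pH^{p+q}(X)=\dim\mathrm{Gr}^{W_{\lim}}_{2p}H^{p+q}(X).$$
This gives the remaining equality. ∎

**Example 6.3.** Let $H$ be an ample curve of genus $g$ in a K3 surface. The mirror $X_c$ of its complement is a type III surface with $g+1$ components [23, 31].

The Betti numbers of $Y$ are $1,0,21+2g$. On the other side, $W_0H^2(X_c)$ has dimension $1$. The pure parts of $H^0$, $H^2$ and $H^4$ have dimensions $1$, $19+g$ and $g+1$, with sum $21+2g$. The intersection form of $Y$ has rank $21$, and $N$ has $19+2$ blocks of size one.

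## 7. Excision for periodic cyclic homology

It remains to prove the algebraic statement used for (1.2). This section is independent of Sections 3–6. As before, $\mathcal T=\mathrm{Perf}\,\mathbb C[x]$ with $x$ of cohomological degree $2$, and $s=\mathrm{cone}(x)$.

**Theorem 7.1** (Excision). *Let $\mathcal B\to\mathcal A$ be a functor. Put*
$$\mathcal Q=\mathcal A\sqcup_{\mathcal B}0,\qquad\mathcal P=\mathcal A\sqcup_{\mathcal B}(\mathcal B\otimes\mathcal T),$$
*where $\mathcal B\to\mathcal B\otimes\mathcal T$ is $b\mapsto b\otimes s$. If $C(\mathcal A)$, $C(\mathcal B)$ and $C(\mathcal P)$ are bounded above, then*
$$\mathrm{cone}\big(HP(\mathcal B)\to HP(\mathcal A)\big)\to HP(\mathcal Q)$$
*is a quasi-isomorphism.*

*Proof.* Represent $\mathcal B\to\mathcal A$ by a semi-free extension of dg categories. The model category of dg categories over a field is left proper [25]. So strict pushouts along this functor are homotopy pushouts.

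For a dg category $\mathcal D$ with a chosen object, put $\mathcal A_{\mathcal D}=\mathcal A\sqcup_{\mathcal B}(\mathcal B\otimes\mathcal D)$. Let $\mathrm{Nil}(\mathcal D)$ be the total cone of the square of mixed complexes
$$\begin{array}{ccc}C(\mathcal B)&\to&C(\mathcal A)\\ \downarrow&&\downarrow\\ C(\mathcal B\otimes\mathcal D)&\to&C(\mathcal A_{\mathcal D}).\end{array}$$

Let $\Lambda=\mathbb C[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ of homological degree $1$ and zero differential. Let $\Lambda'$ be the same algebra with $d\varepsilon=1$. Since $\Lambda'$ is acyclic, $\mathcal A_{\Lambda'}\simeq\mathcal Q$. We must therefore show that $HP(\mathrm{Nil}(\Lambda'))=0$.

*Step 1: $\mathrm{Nil}(\Lambda)$ is bounded above.* The algebra $\mathrm{End}(s)$ has cohomology $\Lambda$, and it is formal for degree reasons. So there is a fully faithful functor $j:\mathcal B\otimes\Lambda\to\mathcal B\otimes\mathcal T$, and $\mathcal A_\Lambda\to\mathcal P$ is a pushout of $j$.

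This pushout is also fully faithful. Indeed,
$$\mathrm{Mod}\,\mathcal P=\mathrm{Mod}\,\mathcal A_\Lambda\times_{\mathrm{Mod}(\mathcal B\otimes\Lambda)}\mathrm{Mod}(\mathcal B\otimes\mathcal T).$$
Since $j^*j_!=\mathrm{id}$, the left adjoint of the first projection is $L\mapsto(L,\,j_!(L|_{\mathcal B\otimes\Lambda}))$. Its unit is an isomorphism.

A functor and its pushout have the same quotient. By localization [26], it follows that $\mathrm{Nil}(\Lambda)\simeq\mathrm{Nil}(\mathcal T)$.

Now $HH(\mathcal T)=\mathbb C[x]\oplus\mathbb C[x]dx$ lies in non-positive homological degrees. So all four corners of the square defining $\mathrm{Nil}(\mathcal T)$ are bounded above. Fix $d$ such that
$$HH_i(\mathrm{Nil}(\Lambda))=0\qquad\text{for }i>d.\tag{7.1}$$

*Step 2: a uniform bound for cyclic homology.* The categories $\mathcal B\otimes\Lambda$ and $\mathcal A_\Lambda$ have a second grading, by the number of factors $\varepsilon$. We call it the length. It gives a decomposition of mixed complexes
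$$\mathrm{Nil}(\Lambda)=\bigoplus_{m\ge0}\mathrm{Nil}_m.$$
The length zero parts of these two categories are $\mathcal B$ and $\mathcal A$, so $\mathrm{Nil}_0$ is acyclic. For $m>0$,
$$\mathrm{Nil}_m=\mathrm{cone}\big(C(\mathcal B\otimes\Lambda)_m\to C(\mathcal A_\Lambda)_m\big).$$

Let $\xi$ be the derivation that multiplies each morphism by its length. The Cartan homotopy formula gives $uL_\xi=0$ on cyclic homology [17, 20]. In length $m$ we have $L_\xi=m$. So for $m>0$, the operator $u$ vanishes on the cyclic homology of both terms of the cone. Therefore $u^2=0$ on $HC(\mathrm{Nil}_m)$.

By (7.1) and Connes' exact sequence
$$HC_{i+2}\xrightarrow{\,u\,}HC_i\to HH_{i+1},$$
the map $u:HC_{i+2}(\mathrm{Nil}_m)\to HC_i(\mathrm{Nil}_m)$ is surjective for $i\ge d$. Hence
$$HC_i(\mathrm{Nil}_m)=u^2HC_{i+4}(\mathrm{Nil}_m)=0\qquad\text{for all }i\ge d\text{ and all }m.\tag{7.2}$$

*Step 3: restoring the differential.* The categories $\mathcal A_{\Lambda'}$ and $\mathcal A_\Lambda$ have the same underlying graded category. Their differentials differ by a term that lowers the length by one. The same holds for $\mathcal B\otimes\Lambda'$ and $\mathcal B\otimes\Lambda$.

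So the length defines an exhaustive increasing filtration of the mixed complex $\mathrm{Nil}(\Lambda')$, with graded pieces $\mathrm{Nil}_m$ for $m\ge0$. By (7.2) and induction, every stage of this filtration has $HC_i=0$ for $i\ge d$. Cyclic homology commutes with filtered colimits, so
$$HC_i(\mathrm{Nil}(\Lambda'))=0\qquad\text{for }i\ge d.$$

Finally, the periodic complex is the homotopy limit of the tower of cyclic complexes under $u$. In each degree, the homology groups of this tower are eventually zero. Hence $HP(\mathrm{Nil}(\Lambda'))=0$. ∎

*Remark 3.* For $Y=\mathbb C$ we have $\mathcal A=\mathcal Q=0$ and $\mathcal B=\mathrm{Perf}\,\mathbb C$, so excision fails. In this case $\mathcal P=\mathrm{Perf}\,\mathbb C[x^{\pm1}]$, whose Hochschild homology is not bounded above. The negative powers of $x$ come from Reeb orbits around the double pole of $dy$.
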